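# Hole Cascade and Optimum Evaporative Cooling of a Two-Component Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how cold a two-component Fermi gas can be kept by evaporation, and for how long, in the presence of background loss. We optimize over all energy-selective removal schemes in the nonlinear ergodic quantum Boltzmann equation, without assuming a thermal distribution. The holes left by the loss break up in a cascade with exponent $p=(\sqrt{17}-3)/2$. Let $g$ be the ratio of the loss rate to the collision rate $\Gamma$. The longest time for which $T/T_F$ can be held below $\theta$, with half of the atoms retained, is of order $\Gamma^{-1}(\theta^2/g)^{1.92}$ for $g^{1/2}\le\theta\ll g^{0.28}$. At higher temperatures it is $\theta^{0.56}$ times the trap lifetime, up to a logarithmic factor. A linear ramp attains these limits. The lowest temperature accessible from a hot cloud is of order $g^{1/2}T_F$.

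---

Since evaporation first brought an atomic Fermi gas to quantum degeneracy [1], temperatures have fallen to a few percent of the Fermi temperature $T_F$ [2,3]. Experiments on pairing often need such temperatures to be maintained for seconds. Two effects work against this. Pauli blocking slows the collisions on which evaporation relies. In addition, each atom ejected by the background gas leaves a hole in the Fermi sea, which heats the cloud [4].

Holland, DeMarco, and Jin [5] derived kinetic equations for the two-component gas and computed an optimized cooling trajectory. Following the classical treatment of Ref. [6], they represented the gas by a truncated thermal distribution. At each time step they chose the cut that removes the most energy per atom. This procedure does not bound what another trajectory, or a nonthermal state, could achieve. Neither do kinetic simulations of particular ramps [7] or quasi-equilibrium models without timescales [8].

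There are reasons to expect nonthermal states to matter. For sympathetic cooling by bosons, Carr, Bourdel, and Castin [9] found numerically that the minimum temperature scales with the $0.44$ power of the loss rate, where a thermal ansatz gives $1/3$. In a two-component gas filled nearly to the trap depth, Allman, Sabharwal, and Wright [2] observed loss at three times the background rate. They suggested a cascade of Auger-like collisions as the cause and left its dynamics open.

In this paper we solve the optimization problem for the kinetic equation of Ref. [5], to within constant factors at the lowest temperatures and a logarithmic factor at higher ones. We prove a bound that holds for every protocol and then construct trajectories that attain it.

As in Ref. [5], the two spin states share a harmonic trap and an ergodic distribution $f(e,t)$. We write $h=1-f$ for the hole occupation. Energy is measured in units of the initial Fermi energy $E_F$, and time in units of $1/\Gamma$, where $\Gamma=m\sigma E_F^2/\pi^2\hbar^3$, $m$ is the mass, and $\sigma$ is the cross section. The density of states may be normalized as $\rho(e)=e^2$. With background loss rate $\gamma$ and $g=\gamma/\Gamma$, the kinetic equation is

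$$\partial_t f=\nu_{\rm in}h-(\nu_{\rm out}+g)f-R,\tag{1}$$

$$\nu_{\rm in}(e_1)=\int\frac{\rho_{\min}}{\rho_1}f_3f_4h_2,\qquad \nu_{\rm out}(e_1)=\int\frac{\rho_{\min}}{\rho_1}f_2h_3h_4 .\tag{2}$$

The integrals run over $e_2,e_3,e_4\ge0$ with the constraint $\delta(e_1+e_2-e_3-e_4)$, and $\rho_{\min}$ is the density of states at the lowest of the four energies.

A *protocol* is any removal term $R(e,t)\ge0$, including instantaneous removal, for which $0\le f\le1$ and $f$ vanishes above a fixed trap depth $U$. The usual cut, which keeps $f=0$ above an energy $K(t)$, is a special case. Below a prescribed nonincreasing cut, the right side of Eq. (1) is Lipschitz in the supremum norm, because $\rho_{\min}/\rho_1\le1$. The solution is then unique and depends continuously on $g$.

Let $N=\int\rho f\,de$ and $E=\int e\rho f\,de$, and let $\mu=(3N)^{1/3}$ be the instantaneous Fermi energy. Let $\chi$ be the filled sea with this $N$, and let $u=|f-\chi|$. We define a reduced temperature $\Theta$ through the excitation energy,

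$$X=E-\frac{\mu^4}{4}=\int\rho\,|e-\mu|\,u\,de\equiv\frac{\pi^2}{6}\mu^4\Theta^2 .\tag{3}$$

To leading order at low temperature, $\Theta$ is the value of $T/T_F$ in the equilibrium state with the same $N$ and $E$. The *hold time* $\tau(\theta)$ is the longest time, over all initial states with $\mu=1$ and all protocols, for which $\Theta\le\theta$ and $N\ge N(0)/2$. In these units $g\tau$ is the hold time divided by the trap lifetime.

To state the result, put

$$p=\frac{\sqrt{17}-3}{2}\approx0.562,\qquad q=3+p,\qquad\theta_*=g^{1/q}\approx g^{0.281},$$

$$F(\theta)=\begin{cases}\theta^2, & \theta\le g^{1/2},\\ g\,(\theta^2/g)^{3/(1+p)}, & g^{1/2}\le\theta\le\theta_*,\\ \theta^{p}, & \theta\ge\theta_* .\end{cases}\tag{4}$$

Below, $c$ and $C$ denote positive constants that depend at most on $U$, and $g$ and $\theta$ are smaller than suitable constants. We show that there is a constant $c_1>0$ such that

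$$\begin{aligned}cF(\theta)&\le g\tau(\theta)\le CF(\theta), &&\theta\le c_1\theta_*,\\ cF(\theta)&\le g\tau(\theta)\le CF(\theta)\ln^{1+p}(1/g), &&\theta>c_1\theta_* .\end{aligned}\tag{5}$$

The lower bounds are attained by lowering the cut at constant speed. For $\theta$ above a constant times $g^{1/2}$, they can also be reached from a hot cloud, with a surviving fraction independent of $g$.

The exponent $p$ has a simple origin. Consider a hole at depth $\varepsilon=K-e$ in a sea filled up to the cut. It decays when two atoms at depths $\varepsilon_1,\varepsilon_2$ collide, one filling the hole and the other escaping. This requires $\varepsilon_1+\varepsilon_2<\varepsilon$. The hole has the lowest of the four energies, so $\rho$ cancels from Eq. (2) and the rate is uniform on this triangle. The decay changes the sum of any function $\psi$ over all holes at the rate

$$L\psi(\varepsilon)=2\int_0^\varepsilon(\varepsilon-x)\psi(x)\,dx-\frac{\varepsilon^2}{2}\psi(\varepsilon).\tag{6}$$

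In particular,

$$L\varepsilon^s=\left[\frac{2}{(s+1)(s+2)}-\frac12\right]\varepsilon^{s+2},$$

which vanishes at $s=p$. In the theory of fragmentation, $p$ is called the Malthusian exponent [10]. The same number occurs for quadtrees [11] and random triangulations [12].

Background loss feeds a constant flux of the conserved quantity $\varepsilon^p$. This suggests a tail $h\sim g\varepsilon^{-q}$, which saturates at $\varepsilon\sim\theta_*$. A cut descending at speed $v$ overtakes the holes at depth $\ell\sim v^{1/3}$, leaving $X\sim g\ell^{-1-p}$ for a time $1/v$. These estimates give the middle line of Eq. (4). They serve only as motivation, and we now treat the full nonlinear equation.

We begin with the upper bounds. Suppose that some protocol keeps $\Theta\le\theta$ and $N\ge N(0)/2$ for a time $\tau$. Then $\mu$ is nonincreasing, $3/4<\mu\le1$, and

$$\int\rho\,|e-\mu|\,u\,de\le C\theta^2,\qquad\int\rho u\,de\le C\theta .\tag{7}$$

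The second inequality follows by splitting the integral at $|e-\mu|=\theta$. Within $|e-\mu|\le1/4$ we have $\rho\ge1/4$, so there the same bounds hold without the weight $\rho$.

Choose a scale $\ell$ with $\theta\le\ell\le1/16$. Divide the hold into at most $1/\ell$ time intervals, on each of which $\mu_j<\mu\le\mu_j+\ell$ for a constant $\mu_j$. On one such interval put $\varepsilon=\mu_j-e$, and consider the window $\ell<\varepsilon<1/8$.

To bound $\nu_{\rm in}$ in the window, insert $f\le\chi+(1-\chi)u$ and $h\le1-\chi+\chi u$ in Eq. (2). Use $\rho_{\min}/\rho_1\le1$, and use $\rho_{\min}/\rho_1\le4\rho(e')$ for an excitation at $e'$. Let $x=\mu-e_1\le\varepsilon+\ell$. The term without $u$ gives at most $x^2/2$. In a term with one factor $u(e')$, the remaining free energy variable is confined to an interval of length $x+|e'-\mu|$. By Eq. (7), such a term is at most $C(\theta x+\theta^2)$. Terms with two or three factors are at most $C\theta^2$. Hence

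$$\nu_{\rm in}\le\varepsilon^2/2+C\ell\varepsilon .\tag{8}$$

For $\nu_{\rm out}$ we keep only collisions with $e_3<e_1$, $e_3$ in the window, and $e_2<\mu<e_4$, together with those obtained by exchanging 3 and 4. Here $\rho_{\min}=\rho_3$, the range of $e_2$ has length $\varepsilon_3-\varepsilon_1$, and $f_2h_4\ge1-u_2-u_4$. Therefore

$$\rho_1\nu_{\rm out}(e_1)\ge2\int_{\varepsilon_1}^{1/8}d\varepsilon_3\,\rho_3h_3\,[\varepsilon_3-\varepsilon_1-C\theta]_+ ,\tag{9}$$

where $[\,\cdot\,]_+$ denotes the positive part.

Now define

$$\Phi=\int_\ell^{1/8}\rho h\psi\,d\varepsilon,\qquad\psi=\varepsilon^p+A\ell^p .$$

Removal only creates holes, so $R$ cannot decrease $\Phi$, whatever the protocol. Background loss increases $\Phi$ at a rate of at least $cg$. The factor $f_1$ multiplying Eq. (9) can be replaced by unity at a cost $C\theta\varepsilon_3\psi(\varepsilon_3)$ per hole, since $\psi$ is increasing. Thus

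$$\dot\Phi\ge cg+\int_\ell^{1/8}d\varepsilon\,\rho h\left[L\psi-2\int_0^\ell(\varepsilon-x)\psi(x)\,dx-C_1\ell\varepsilon\psi\right],\tag{10}$$

with $C_1$ independent of $A$. We have $L\psi=A\ell^p\varepsilon^2/2$ and $\ell\varepsilon^{1+p}\le\ell^p\varepsilon^2$. The choice $A=2C_1$ therefore makes the bracket at least $-C\ell^{1+p}\varepsilon$.

Equation (7) also gives $0\le\Phi\le C\ell^{p-1}\theta^2$. Integrating over each time interval and adding, we obtain

$$g\tau\le C\ell^{1+p}\int_0^\tau X_\ell\,dt+C\ell^{p-2}\theta^2,\tag{11}$$

where $X_\ell$ is the part of $X$ due to holes with $\ell<\mu-e<1/4$.

Since $X_\ell\le C\theta^2$, the first term is at most $g\tau/2$ if

$$\ell=\min\{1/16,\ (c_2g/\theta^2)^{1/(1+p)}\}$$

with $c_2$ small. This choice satisfies $\ell\ge\theta$ when $\theta\le c_1\theta_*$, where $c_1=c_2^{1/q}$. Then $g\tau\le C\ell^{p-2}\theta^2\le CF(\theta)$, which is the first upper bound in Eq. (5).

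At higher temperatures we need a better estimate of $X_\ell$. The idea is that a nonthermal tail produces entropy, and only a limited amount of entropy can leave with the atoms. Let $S=\int_0^{2U}\rho\,s(f)\,de$, where

$$s(0)=0,\qquad s'(f)=\ln\frac{1-f+g}{f+g},\qquad|s'|\le\Lambda\equiv\ln(1+1/g).$$

Put $J=f_1f_2h_3h_4$ and $J'=f_3f_4h_1h_2$. Let $\tilde J$ and $\tilde J'$ be the same products with $g$ added to every factor. By the usual symmetrization, collisions change $S$ at the rate

$$\tfrac14\int\rho_{\min}(J-J')\ln(\tilde J/\tilde J').$$

This integral runs over all four energies in $[0,2U]$, with the same delta function as before. The regularized products exceed the original ones by at most $5g$, so

$$(J-J')\ln(\tilde J/\tilde J')\ge[J-2J']_+\ln2-Cg\Lambda .$$

Each atom lost or removed lowers $S$ by at most $\Lambda$. Moreover $0\le S\le\Lambda N$, and background loss alone gives $g\tau\le\ln2$. It follows that

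$$\int_0^\tau D\,dt\le C\Lambda,\qquad D\equiv\int\rho_{\min}[J-2J']_+ .\tag{12}$$

To relate $D$ to the tail, set $V(x)=u(\mu+x)+u(\mu-x)$ for $0<x<1/4$, and $V=0$ otherwise. By Eq. (7), $\int V\le w\equiv C\theta$, and we may take $\theta\le w\le1$. A particle or hole at distance $x$ from $\mu$ can decay into three excitations with $x_1+x_2+x_3=x$. For these collisions $\rho_{\min}\ge1/4$ and

$$J\ge u\,[1-V(x_1)-V(x_2)-V(x_3)],\qquad J'\le V(x_1)V(x_2)V(x_3),$$

where $u$ is the occupation of the decaying excitation. Integrate $J\le[J-2J']_++2J'$ over the triangle, and add the particle and hole contributions. For $x\ge12w$ the result is

$$x^2V(x)\le d(x)+16\,(V*V*V)(x),\tag{13}$$

where $*$ denotes convolution and $d\ge0$ satisfies $\int d\le16D$.

If $16D\ge w^3$, this gives $\int_{x>12w}x^2V\le CD$ directly. Otherwise introduce the weight

$$z(x)=\min\{\exp(\lambda x),\ w^3/16D\},\qquad0\le\lambda\le1/40w .$$

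It obeys $z(x+x')\le z(x)z(x')$. With $M(\lambda)=\int Vz\,dx$, Eq. (13) yields

$$1600\,w^2(M-3w)\le\int_{x>40w}x^2Vz\,dx\le w^3+16M^3 .$$

The value $M=4w$ violates this inequality. Since $M(0)\le w$ and $M$ is continuous, $M<4w$ up to $\lambda=1/40w$. The middle integral is then at most $1025\,w^3$. In both cases, for $\ell\ge40w$,

$$\ell X_\ell\le\int_{x>\ell}x^2V\,dx\le C\left[w^3\exp(-\ell/40w)+D\right].\tag{14}$$

Take $\ell=40w\ln(1/g)$. Equations (12) and (14) give $\int X_\ell\,dt\le C\Lambda/\ell$, and Eq. (11) becomes

$$g\tau\le C\ell^p\Lambda\le C\theta^p\ln^{1+p}(1/g).$$

If this $\ell$ exceeds $1/16$, the same bound follows from $g\tau\le\ln2$. This completes the upper bounds in Eq. (5).

We next show that these hold times can be achieved. Take a cut $K(t)$ descending at speed $v$. From now on $\varepsilon=K-e$ and $\eta=\int_0^Kh\,d\varepsilon$. Since $\mu\le K$,

$$X=\int\rho\,(K-e)(\chi-f)\,de\le Y\equiv\int_0^K\rho\,\varepsilon h\,d\varepsilon .$$

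For a filled sea with fixed $K=1$, collisions cannot increase $Y$, and loss increases it at a rate of at most $g/12$. The number of missing atoms is at most $CY^{1/2}$. Hence $g\tau\ge c\theta^2$, which settles the first line of Eq. (4).

For the other two lines we bound $h$ pointwise. Keeping only $e_2>K$ in $\nu_{\rm in}$, and using $f_3f_4\ge1-h_3-h_4$, gives $\nu_{\rm in}\ge\varepsilon^2/2-2\eta\varepsilon$. In $\nu_{\rm out}$, either one of $e_3,e_4$ lies above the cut, or both lie below it and one has depth greater than $\varepsilon/2$. At fixed $e$ we therefore have

$$\partial_th\le-\left(\frac{\varepsilon^2}{2}-2\eta\varepsilon\right)h+2\int_\varepsilon^K(x-\varepsilon)h(x)\,dx+2\eta\int_{\varepsilon/2}^Kh(x)\,dx+g .\tag{15}$$

We compare $h$ with

$$H=B\left(y^{-q}+k\ell^{1-p}y^{-4}\right),\qquad y=\varepsilon+\ell,\qquad k=156 .\tag{16}$$

Here $B\ge4g$, $3/4\le K\le1$, and $\ell$ is at most a small constant $\ell_0$. The parameters $\ell$ and $B$ are either constant or vary as $\dot\ell=-\ell^3$ with $B\propto\ell^q$. Using $(1+p)(2+p)=4$, direct calculation gives

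$$2\int_\varepsilon^\infty(x-\varepsilon)H\,dx=\frac{y^2H}{2}-26B\ell^{1-p}y^{-2},\qquad2\int_K^\infty(x-\varepsilon)H\,dx\ge\frac B4\ge g,$$

$$\int_{\varepsilon/2}^\infty H\,dx\le3yH,\qquad\partial_tH\ge\frac{3vH}{y}-4\ell^2H .$$

Insert $H$ in Eq. (15), with $\eta$ replaced by $\ell$. The left side then exceeds the right by at least

$$26B\ell^{1-p}y^{-2}-13\ell yH+3vH/y .\tag{17}$$

For $y\ge k\ell$ the first term dominates the second. For $y\le k\ell$ the third term does so if $v\ge5k^2\ell^3$.

The integrals in Eq. (15) are bounded positive operators. Gronwall's inequality for $\sup[h-H]_+$ therefore shows that $h\le H$ persists as long as $\eta\le\ell$, provided expression (17) is nonnegative wherever $H<1$. This holds in either of two cases: (a) $v\ge5k^2\ell^3$; or (b) $v\ge0$ and $B\ge(k\ell)^q$, so that $H\ge1$ for $y\le k\ell$. While $h\le H$,

$$\eta\le53B\ell^{-2-p},\qquad X\le Y\le27B\ell^{-1-p}.\tag{18}$$

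Both ramps below keep $\ell$ fixed. They start from $0.98\le K\le1$ and from a state obeying $h\le H$ with $B=4g$, for example a filled sea. They lower $K$ by $1/8$, which takes a time $1/8v$. More than half of the atoms remain, because $N\ge K^3/3-\eta$.

For the first ramp take $B=4g$ and $v=5k^2\ell^3$, with $\ell\ge\ell_1\equiv(424g)^{1/q}$. Equation (18) gives $\eta\le\ell/2$, so by continuity the condition $\eta\le\ell$ never fails. Then $\Theta^2\le Cg\ell^{-1-p}$ for a time $c\ell^{-3}$. Eliminating $\ell$ gives the middle line of Eq. (4) as a lower bound for $Cg^{1/2}\le\theta\le c\theta_*$.

For the second ramp take $B=(k\ell)^q$ and $v=A_1g\ell^{-p}$. The constant $A_1$ is fixed below, and $\ell^q/g$ is large enough that $v\le\ell^3$. Case (b) applies, but Eq. (18) no longer guarantees $\eta\le\ell$. To control $\eta$, let $W=160\ell$ and $\Psi=\int_0^K\rho h\phi\,d\varepsilon$, where

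$$\phi=\begin{cases}\varepsilon, & 0\le\varepsilon\le W,\\ (W/p)\left[(\varepsilon/W)^p-1+p\right], & \varepsilon>W,\end{cases}$$

and $\phi=0$ above the cut. For $\varepsilon>0$ this function is increasing and concave, with $\phi\le\varepsilon$. Equation (6) gives $L\phi=-\varepsilon^3/6$ for $\varepsilon\le W$. For $\varepsilon>W$ it gives

$$L\phi\le-\frac{1-p}{2p}W\varepsilon^2+\frac{1-p}{1+p}W^2\varepsilon\le-\frac{W\varepsilon^2}{10}.$$

Attribute each collision to the deeper of the two vacancies it fills, at depth $\varepsilon$. If $\varepsilon\le W/2$, all depths are at most $W$. The collision then conserves $\Psi$, or lowers it if an atom escapes.

If $\varepsilon>W/2$, each collision changes the sum of $\phi$ by at most $\phi(\varepsilon)$. Those with an escaping atom contribute at most $L\phi+2\eta\varepsilon\phi$ per hole, the second term allowing for $f_1f_2<1$. Those without one contribute at most $2\eta\varepsilon\phi$. For $\eta\le\ell$ the total is at most $-8\ell\varepsilon^2+4\ell\varepsilon^2\le-\ell^2\phi$.

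The motion of the cut contributes $-v\phi'\le0$ per hole, which is at most $-v\phi/80\ell$ for $\varepsilon\le W/2$. Adding the background loss, we find

$$\dot\Psi\le Cg\ell^{1-p}-\frac{v}{80\ell}\Psi .\tag{19}$$

Choose $A_1$ so large that the right side is negative at $\Psi=\ell^2/64$. Initially $\Psi\le108g\ell^{-1-p}$, which is below this value for large $\ell^q/g$. Thus $\Psi\le\ell^2/64$ as long as $\eta\le\ell$. Splitting the integral for $\eta$ at $\varepsilon=\ell/4$ and $\varepsilon=1/4$ now gives

$$\eta\le\frac\ell4+\frac{16\Psi}{\ell}+\int_{1/4}^\infty H\,d\varepsilon\le\frac{3\ell}{4},$$

since the last integral is $O(\ell^q)$. The condition $\eta\le\ell$ again never fails. By Eq. (18), $\Theta\le C\ell$ for a time $\ell^p/8A_1g$. This gives the last line of Eq. (4) as a lower bound for $\theta\ge C\theta_*$.

In the remaining gaps between the three ranges, $F$ varies by a bounded factor and $\tau(\theta)$ is nondecreasing. Equation (5) is therefore established.

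The starting state for either ramp can be prepared from any cloud with $N>0$ and mean energy $\bar e=E/N\le2U/3$, provided $g$ is small enough for that cloud. The procedure includes cuts into the Fermi sea, an idea familiar from filtering and spilling methods [13,14]. We describe the first two steps for $g=0$.

1. At $t=0,1,2,\dots$, reset the cut to $3\bar e/2$. Every departing atom carries at least $3\bar e/2$, so $\bar e$ and $E/N^{3/2}$ cannot increase. The Pauli bound $E\ge cN^{4/3}$ then keeps $N$ bounded below, and $\bar e$ tends to a limit $\bar e_\infty>0$. Eventually $K\le8\bar e/5$, so at least $N/16$ atoms lie above $9\bar e/10$. Whenever two of these collide and one fills a hole below $e_0=\bar e_\infty/5$, the other escapes. The evaporation rate is thus at least a fixed multiple of $\int_0^{e_0}\rho h\,de$. Its time integral is finite, so we can stop at a time when $\int_0^{e_0}\rho h\,de$ is as small as we wish.

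2. Cut at $e_0$, which makes $\eta$ as small as we wish, and wait for a time $t_1$. Equation (15) gives $\dot\eta\le C'\eta$, and $\partial_th\le-e_0^2h/8+C'\eta$ for $e<e_0/2$, with $C'$ depending only on $e_0$. Choose $t_1$ large and then the initial $\eta$ small. A cut at $e_0/2$ now leaves $\sup h$ arbitrarily small. Both steps take a finite time, so the same schedule works for small $g>0$. Adopt $e_0/2$ as the new energy unit, which changes $g$ by a fixed factor.

3. We may now assume $h\le H$ with $\ell=\ell_0$ and $B=\ell^q/106$. Let $\dot\ell=-\ell^3$ and $v=5k^2\ell^3$, keeping this relation between $B$ and $\ell$, until $\ell=\ell_1$ and $B=4g$. Case (a) applies, and Eq. (18) gives $\eta\le\ell/2$ throughout. The cut falls by at most $5k^2\ell_0$, which is below $0.01$ for small $\ell_0$.

4. To begin a ramp with scale $\ell\ge\ell_1$, lower the cut suddenly by $\ell-\ell_1$. This leaves $y$ unchanged at each energy, so $h\le H$ holds with the new $\ell$ and $B=4g$.

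The fraction of atoms surviving these steps is bounded below independently of $g$. Taking $\ell=\ell_0$ in the last step produces $\Theta$ of order $g^{1/2}$, with a prefactor depending on the initial cloud.

No protocol improves on this power. Equation (2) implies $\nu_{\rm in}\le U^2$, so $\partial_th\ge g-(U^2+g)h$ at every energy. For $t\ge1$ it follows that $h\ge cg$, and Eq. (3) gives

$$\Theta\ge c\,g^{1/2},\tag{20}$$

however many atoms are sacrificed.

These results can be compared with a quasi-equilibrium estimate. If each evaporated atom carries an energy of order $k_BT$ above the Fermi level, balancing this against hole heating gives $g\tau\sim\theta$, apart from logarithms. Equation (5) departs from this estimate in both directions. Near $\theta=g^{1/2}$ the true hold time is only of order $1/\Gamma$, far shorter than estimated, because the gas cannot rethermalize quickly enough. For $\theta\ge\theta_*$ it is longer, by a factor of at least $c\theta^{-0.44}$, because deep holes shed most of their energy by ejecting fast atoms before they thermalize.

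For the potassium-40 parameters of Ref. [5] and $10^6$ atoms per component, $\Gamma\approx350\ {\rm s}^{-1}$ and $g\approx8\times10^{-6}$. The two scales in Eq. (4) are then $g^{1/2}\approx0.003$ and $\theta_*\approx0.04$. The second is comparable to the temperatures reported in Refs. [2,3]. These numbers indicate scales only, since the constants in our bounds are too crude to predict prefactors. We also have not closed the logarithmic gap in the second line of Eq. (5). The results apply to the ergodic kinetic model, with a fixed trap and cross section and with removal that acts equally on both spin states.

---

[1] B. DeMarco and D. S. Jin, Science **285**, 1703 (1999).

[2] D. G. Allman, P. Sabharwal, and K. C. Wright, arXiv:2212.13220.

[3] K. Karpov, J. Auch, E. Heidt, F. Kiesel, A. De Martino, and C. Groß, arXiv:2607.15616. This experiment uses a bosonic bath.

[4] E. Timmermans, Phys. Rev. Lett. **87**, 240403 (2001).

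[5] M. J. Holland, B. DeMarco, and D. S. Jin, Phys. Rev. A **61**, 053610 (2000); arXiv:cond-mat/9911017.

[6] O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).

[7] W. Geist, A. Idrizbegovic, M. Marinescu, T. A. B. Kennedy, and L. You, arXiv:cond-mat/9907222.

[8] M. Crescimanno, C. G. Kaoy, and R. Peterson, arXiv:cond-mat/9909014.

[9] L. D. Carr, T. Bourdel, and Y. Castin, Phys. Rev. A **69**, 033603 (2004).

[10] J. Bertoin and A. Gnedin, arXiv:math/0402227.

[11] P. Flajolet, G. Gonnet, C. Puech, and J. M. Robson, Algorithmica **10**, 473 (1993).

[12] N. Curien and J.-F. Le Gall, arXiv:1006.0792.

[13] J. R. Williams *et al.*, arXiv:0804.2915.

[14] F. Serwane *et al.*, Science **332**, 336 (2011).
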